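\documentclass[reqno,letterpaper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Sh}{\mathbb S}
\newcommand{\Ba}{\mathbb B}
\newcommand{\cV}{\mathcal V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Av}{Av}
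\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Limits of approximate drifts and subsampling]{The limits of approximate drifts and subsampling in log-concave sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scalable Monte Carlo methods replace the gradient of the log-density by a cheap approximation, and spend a few exact evaluations on correcting the resulting bias.
In convex optimization this strategy succeeds: with a good surrogate or with variance reduction, logarithmically many exact gradients suffice.
We prove that it cannot work as well for sampling.
For strongly log-concave targets with condition number $\kappa$, in dimension $d$ polynomial in $\kappa$, every sampler needs $\kappa^{1/6-\delta}$ exact gradients, for any fixed $\delta>0$.
This holds even if it may make $\kappa^{C}$ calls to an approximate drift whose error is $\kappa^{-C}$-Lipschitz, for any fixed $C$.
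When the potential is an average of $N\le\kappa^C$ smooth strongly convex terms, every sampler needs $N\kappa^{1/6-\delta}$ single-term evaluations.
At $\kappa=N$ sampling thus costs $N^{7/6-\delta}$, while optimization costs $\tilde O(N)$.
In particular, the savings of variance reduction cannot be combined with the subpolynomial dimension dependence recently attained with exact gradients.
The bounds apply to all adaptive randomized algorithms, in both total variation and Wasserstein distance.
\end{abstract}

\maketitle

\section{Introduction}

Most gradient-based Monte Carlo methods sample a density $\pi\propto e^{-V}$ by following a stochastic process whose drift is $-\nabla V$.
When $V$ is a sum over a large dataset, or the output of a numerical solver, evaluating this drift dominates the running time.
Practitioners therefore use an approximate drift, obtained from a subsample or a simplified model.
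They often combine it with occasional exact evaluations, which serve as control variates or as accept--reject corrections \citep{WT,CF,BDH,BFR}.

\citet{HZ} bounded the equilibrium bias caused by an approximate drift, and showed in an example that the approximation can be the better use of a fixed budget.
Behind their analysis lies a more general question.
\emph{If an algorithm may combine approximate and exact evaluations in any way, how many exact evaluations does it need?}

For optimization the answer is very few.
An average of $N$ smooth convex terms with condition number $\kappa$ can be minimized with $\tilde O(N+\sqrt{N\kappa})$ single-term gradients \citep{JZ,AZ,WS}.
This is a logarithmic number of passes over the data when $\kappa\le N$.
Variance-reduced samplers also have costs of the form $\tilde O(N)$ plus a second term, but the second term grows polynomially with the dimension $d$ \citep{CFMBJ,ZXG,KS}.
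Until recently the same was true of samplers that use exact gradients, so this could be blamed on discretization.
It is now known that well-conditioned targets can be sampled with $d^{o(1)}$ exact gradients \citep{OAI,Guo}.
One might therefore expect sampling to inherit the savings available in optimization, up to a factor $d^{o(1)}$.

\textbf{Our contributions.}
We show that it does not.
First, polynomially many exact gradients remain necessary when the approximate drift has an inverse-polynomially small error and may be called polynomially often (Theorem~\ref{thm:drift}).
Second, sampling from a strongly log-concave finite sum can require polynomially many passes over the data, in a regime where optimization needs logarithmically many (Theorem~\ref{thm:sum}).
As far as we know, this is the first polynomial separation between sampling and optimization for smooth strongly convex finite sums in polynomial dimension.
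We do not assume that the algorithm is Markov, reversible or unbiased, and its computation and memory are unlimited.

\textbf{Paper outline.}
Section~\ref{sec:prelim} fixes the oracle model and Section~\ref{sec:main} states the lower bound for approximate drifts.
Section~\ref{sec:overview} explains the ideas of the proof, which is given in full in the Appendix.
Section~\ref{sec:app} draws the consequences for subsampling.
Section~\ref{sec:disc} discusses related work and what remains open.

\section{Oracles and preliminaries}\label{sec:prelim}

Let $\cV_\kappa$ be the class of differentiable $V:\R^d\to\R$ that are $\frac12$-strongly convex, have $\kappa$-Lipschitz gradient, and are minimized at the origin.
The target is $\pi_V\propto e^{-V}$.
For $V\in\cV_\kappa$ the Langevin diffusion
\[
dX_t=-\nabla V(X_t)\,dt+\sqrt2\,dW_t
\]
contracts at rate $\frac12$.
Neither slow mixing of the diffusion nor finding the mode is therefore an obstacle.

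A \emph{query} to a function at $x$ returns its exact value and gradient at $x$.
An \emph{algorithm} is any measurable randomized procedure that makes queries adaptively and then outputs a point $X\in\R^d$.
Query budgets must hold on every run.
We write $d_{TV}$ for total variation distance and $d_{\mathcal W}$ for the $1$-Wasserstein distance.

\begin{defn}
An algorithm \emph{fails} on a target $\pi$ if the law $\mu$ of its output satisfies both
\[
d_{TV}(\mu,\pi)\ge0.99\qquad\text{and}\qquad d_{\mathcal W}(\mu,\pi)\ge\tfrac12d^{1/3}.
\]
\end{defn}

Throughout, $\delta\in(0,1/6)$ and $C\ge1$ are arbitrary fixed constants, and
\begin{equation}\label{eq:dim}
d=\lceil\kappa^{400D}\rceil,\qquad\text{where } D=\lceil70(C+1)/\delta\rceil .
\end{equation}
All results hold for $\kappa\ge\kappa_0(C,\delta)$.
We write $\mu(h)=\int h\,d\mu$.
The notations $\lesssim$, $O(\cdot)$ and $c>0$ hide constants that depend only on $C$ and $\delta$, and $o(1)$ refers to $\kappa\to\infty$.

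\section{Main results}\label{sec:main}

\begin{theorem}[Exact evaluations needed with an approximate drift]\label{thm:drift}
Suppose an algorithm makes at most $\kappa^{1/6-\delta}$ queries to the exact potential $V$ and at most $\kappa^C$ queries to an approximate potential $\tilde V$.
Then there are $V,\tilde V\in\cV_\kappa$ such that $\nabla V-\nabla\tilde V$ is $\kappa^{-C}$-Lipschitz and the algorithm fails on $\pi_V$.
\end{theorem}

\begin{remark}[\emph{Comparison with optimization}]
Consider such a pair with an unknown minimizer $x^\star$ of $V$.
Define $x_{t+1}$ by $\nabla\tilde V(x_{t+1})=\nabla\tilde V(x_t)-\nabla V(x_t)$.
Each step uses one exact gradient, and strong convexity gives $|x_{t+1}-x^\star|\le2\kappa^{-C}|x_t-x^\star|$.
So a constant number of exact gradients reduces the error by any fixed power of $d$.
The inner problems take $\tilde O(\sqrt\kappa)$ queries to $\tilde V$.
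\end{remark}

\begin{remark}[\emph{Role of the condition number}]
The exact and approximate drifts differ by a very smooth function, and all of the stiffness lies in the cheap part.
Stiffness is nevertheless essential, because $d^{o(1)}$ exact queries suffice when $\kappa$ is bounded \citep{OAI,Guo}.
\end{remark}

Theorem~\ref{thm:drift} is the case $N=1$ of the following statement, in which the expensive part is split into $N$ pieces.

\begin{theorem}[One cheap term and $N$ expensive terms]\label{thm:core}
Let $1\le N\le\kappa^C$, $Q=\lceil\kappa^{C+1}\rceil$ and $m=\lceil\kappa^{1/6-\delta}\rceil$.
Consider potentials $V=V_0+g_1+\dots+g_N$.
A query $(x,i)$ with $0\le i\le N$ returns the value and gradient of $V_0$ at $x$, and also those of $g_i$ if $i\ge1$.
Suppose an algorithm makes at most $Q$ queries, of which at most $Nm$ have $i\ge1$.
Then it fails on $\pi_V$ for some instance in which
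\begin{enumerate}
\item $V_0$ is $\frac34$-strongly convex, $\nabla V_0$ is $\frac\kappa2$-Lipschitz, and $\nabla V_0(0)=0$;
\item each $g_i$ vanishes near the origin and has $Q^{-2}$-Lipschitz gradient.
\end{enumerate}
\end{theorem}

To obtain Theorem~\ref{thm:drift}, take $\tilde V=V_0$ and $V=V_0+g_1$.

\begin{remark}[\emph{Expected cost and larger dimension}]
The total variation bound extends to every larger $d$, by appending independent standard Gaussian coordinates.
A sampler with total variation error at most $0.9$ also obeys the same lower bounds on its \emph{expected} cost, up to a constant factor.
To see this, stop it when either count reaches $100$ times its expected budget, and apply Markov's inequality.
\end{remark}

\section{Overview of analysis techniques}\label{sec:overview}

The hard instance is random and has the form
\[
V_0(x)=\tfrac12|x|^2+\chi(x)W(x),\qquad g_i(x)\approx-\lambda S_i(x).
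\]
The proof has three ingredients.

\textbf{A gate.}
The $S_i$ are independent Gaussian fields with a very short correlation length.
Under the target, each $S_i$ is close to $\lambda$.
The gate $\chi$ vanishes unless every $S_i$ is large, so $W$ is invisible elsewhere.
To open the gate at a new location, the algorithm must query all $N$ expensive terms nearby.
It can then keep the gate open with cheap queries, but moves only one correlation length per query.
Hence it sees $W$ only in tiny neighborhoods of $m$ points, which we call anchors.

\textbf{Rarely active walls.}
On typical points, $W=\frac18\sum_j(F_j-A)_+^2$.
The $F_j$ are independent Gaussian fields, and the threshold $A$ is exceeded with small probability.
Each wall $F_j$ has a faint long-range component.
For a polynomial $p$, we extract from this component a statistic $U_j(p;X)$ whose covariance with $F_j(x)$ is roughly proportional to $p(q)$, where $q$ is the overlap of $x$ and $X$.
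Under the target the walls push the sample away, so $\sum_jU_j(t;X)$ is negative.
Here $t$ denotes the identity polynomial.

\textbf{A test that does not depend on the anchors.}
Because walls are rarely active, nearly every wall that the algorithm sees is seen in only one cluster of anchors, at some overlap $q$ with its output.
Its estimate $p\mapsto\Lambda_j(p)$ of $U_j(p;X)$ is then essentially a combination of $p(q),p'(q),\dots,p^{(D)}(q)$.
The algorithm cannot control the coefficient of $p(q)$.
To imitate the target it must make the coefficient of $p'(q)$ large, and this inflates certain second moments.
We detect the inflation with a translation-invariant quadratic form, which is positive definite on such combinations for every $q$ at once.
The result is one statistic $T$ that is very negative under the target (Proposition~\ref{prop:target}) but not at the algorithm's output (Proposition~\ref{prop:alg}).

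The walls resolve overlaps to precision about $\kappa^{-1/4}$.
The test succeeds when $m^{3/2}$ times this precision is small, which gives the exponent $1/6$.

\section{Application: computational--statistical trade-offs in subsampling}\label{sec:app}

Suppose now that $V=\frac1N\sum_{i=1}^NV_i$, with one term for each observation, and that cost is the number of queries to individual terms.
This model contains stochastic gradient Langevin and Hamiltonian methods, their variance-reduced versions, subsampled Metropolis--Hastings, and subsampled zig-zag, whenever they access the terms through values and gradients.
Queries spent on building control variates are counted.

\begin{theorem}[Passes over the data]\label{thm:sum}
Let $N\le\kappa^C$.
If an algorithm makes at most $N\kappa^{1/6-\delta}$ queries, then there are $V_1,\dots,V_N\in\cV_\kappa$ for which it fails on $\pi_V$.
\end{theorem}

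\begin{proof}
Apply Theorem~\ref{thm:core} with $V_i=V_0+Ng_i$.
These terms belong to $\cV_\kappa$ because $NQ^{-2}\le\frac14$.
A query to $V_i$ can be answered from the query $(x,i)$, and $Nm\le Q$.
\end{proof}

\begin{corollary}[Separation from optimization]\label{cor:sep}
For $\kappa=N$, sampling to total variation error $0.9$ requires $N^{7/6-\delta}$ queries in dimension $N^{O(1)}$.
Moreover, there is no fixed $a$ for which this error can always be attained with $(N+\kappa^a)\,d^{o(1)}$ queries.
\end{corollary}

\begin{proof}
For the first claim take $C=1$.
For the second, assume $a\ge1$ and take $N=\lceil\kappa^a\rceil$ and $C=a+1$.
By \eqref{eq:dim} the proposed cost is then $N\kappa^{o(1)}$.
\end{proof}

In particular, the optimization rate $N+\sqrt{N\kappa}$ is not attainable for sampling, even up to a factor $d^{o(1)}$.
Some power of $d$ must appear in every bound of the form $\tilde O(N)+\mathrm{poly}(\kappa,d)$.

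\section{Discussion}\label{sec:disc}

\textbf{Related Work.}
\citet{JPS}, following \citet{Nag}, showed that many subsampling Markov chains cannot do much better than full-data chains.
Their argument rests on the need to read nearly all of the data, so it concerns costs of order $N$.
Our bound exceeds $N$ by a polynomial factor and applies to arbitrary algorithms.
The lower bounds of \citet{CBL} and \citet{CCDR} concern oracles that add fresh noise at every call.
In a finite sum, by contrast, one pass removes all of the noise.
\citet{Chewi} proved lower bounds for exact oracles, using Gaussian targets in high dimension.
Upper bounds for composite potentials, with polynomial dependence on $d$, are given by \citet{LC}.

The closest work in technique is that of \citet{ZS}, who proved that $\exp(\Omega(\log^{1/3}d))$ exact queries are needed at constant condition number.
Several of our devices appear there: Gaussian fields on a shell, gates that open at typical energies, the grouping of nearby queries, and instance-dependent tests.
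Their bound is subpolynomial, as any bound in their setting must be.
Our polynomial bound comes from the rare walls, from fields whose local information can be described exactly, and from the translation-invariant quadratic test.
The cells defining our fields are those of random-hyperplane hashing \citep{Char}.
The analysis of the target uses the second-moment, cavity and integration-by-parts arguments of spin glass theory \citep{Tal}.

\textbf{Conclusion.}
Approximate drifts and subsampling cannot reduce the number of exact evaluations in sampling as far as they do in optimization.
We do not claim that the exponent $1/6$ is sharp.
Our instances are worst-case constructions, and their dimension is a large power of $\kappa$, exceeding both $N$ and the budget of cheap queries.
Some restriction of this kind is necessary, since variance reduction does give $\tilde O(N)$ cost once $N$ exceeds a polynomial in $\kappa$ and $d$ \citep{KS}.
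It would be interesting to find the optimal exponent, the smallest dimension at which the separation appears, and structural conditions on a model that exclude it.

\appendix

\section{The hard instance}\label{app:inst}

\subsection{Parameters}
Let $N,Q,m$ be as in Theorem~\ref{thm:core}, and $D,d$ as in \eqref{eq:dim}.
Set
\begin{gather*}
\ell=\log d,\quad r=\lfloor\sqrt\kappa/\ell^7\rfloor,\quad L=r\ell^6,\quad \tau=\kappa^{-1/4+\delta},\quad \nu=\kappa^{-D},\quad\theta=\nu^4,\\
K=Q^{-60}d,\quad J=\lceil K/\theta\rceil,\quad\lambda=Q^{-17}\sqrt d,\quad M=m^2\nu^2K.
\end{gather*}
Define $A$ by $\PP(\cN(0,1)>A)=\theta$, so that $A\asymp\sqrt\ell$.
There will be $J$ walls, of which about $K$ are active at a typical point, and $M$ is the scale of the test statistic.
For large $\kappa$,
\begin{equation}\label{eq:par}
\begin{gathered}
m^{3/2}\tau\lesssim\kappa^{-\delta/2},\qquad m\ell^2\le\sqrt r,\qquad (r\tau^2)^{-D}\le Q^{-69},\qquad Q^{62}\tau^{-2D}\le1/\nu,\\
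L^2\le\kappa/\ell^2,\qquad\theta\ge d^{-0.01},\qquad M\ge d^{0.99}.
\end{gathered}
\end{equation}
We use the ball and shells
\[
\Ba=\{|x|\le2\sqrt d\},\quad\Sh=\{\tfrac12\sqrt d\le|x|\le2\sqrt d\},\quad\Sh^\circ=\{0.9\sqrt d\le|x|\le1.1\sqrt d\}.
\]
The angle $\angle(x,x')$ is normalized to lie in $[0,1]$, and $e$ always denotes a unit vector.

\subsection{Cells}
Fix a smooth even $\eta:\R\to[0,1]$ that vanishes on $[-\frac12,\frac12]$ and equals $1$ outside $[-1,1]$.
Given $k\le s$ and $\omega=(w_1,\dots,w_k)\in(\R^d)^k$, let
\[
z_\omega(x)=(w_i\cdot x/\sqrt d)_{i\le k},\qquad y_\omega(x)=\sign z_\omega(x),\qquad\beta_\omega(x)=\prod_{i\le k}\eta(s\,z_{\omega,i}(x)),
\]
with $\sign0=1$.
We call $y_\omega(x)\in\{\pm1\}^k$ the \emph{cell} of $x$.
The weight $\beta_\omega$ vanishes near the boundary of every cell.
With $c_0=\E|\cN(0,1)|$, define the overlaps
\[
q_\omega(x,X)=\frac{y_\omega(x)\cdot z_\omega(X)}k,\qquad q(x,X)=\frac{c_0\,x\cdot X}{|x|\sqrt d}.
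\]
We use two choices of $(k,s)$: the \emph{coarse} choice $(r,r\ell^4)$ and the \emph{fine} choice $(Q^5,Q^7)$.

\begin{lemma}[Cell designs]\label{lem:design}
For each choice there is a list $\Omega$ of $d^{O(1)}$ tuples, with all $|w_i|\le2\sqrt d$, whose average $\Av$ has the following properties for all $x,x'\in\Sh$, $X\in\Ba$ and $e$.
\begin{enumerate}
\item[(a)] $|\Av\ind\{y_\omega(x)=y_\omega(x')\}-(1-\angle(x,x'))^k|\le d^{-10}$.
\item[(b)] $\Av\ind\{\beta_\omega(x)\ne1\}\lesssim k/s$, and $\Av(\partial_e^n\beta_\omega(x))^2\lesssim(s^2/d)^n$ for $n=1,2$.
\item[(c)] For the coarse choice and integers $1\le n\le8D$,
\[
\Av|q_\omega(x,X)-q(x,X)|^n\lesssim r^{-n/2},\qquad\Av|z_\omega(X)|^n\lesssim(|X|\sqrt{r/d})^n.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
First let the $w_i$ be independent standard Gaussians, and replace $\Av$ by expectation.
Then (a) holds with no error.
For (b), note that $\PP(|z_{\omega,i}(x)|\le1/s)\lesssim1/s$, and put
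\[
Z=\sum_i\ind\{|z_{\omega,i}(x)|\le1/s\}\,|w_i\cdot e|.
\]
The summands are independent and their first four moments are $O(1/s)$, so $\E Z^4\lesssim1$.
Also $|\partial_e^n\beta_\omega|\lesssim(sZ/\sqrt d)^n$.
For (c), $q_\omega$ is an average of $r$ independent sub-Gaussian variables with mean $q$, and $z_\omega(X)$ is Gaussian.

Now condition on $|w_i|\le2\sqrt d$ for all $i$.
This changes probabilities by at most $e^{-cd}$, and at most doubles nonnegative expectations.
The functions to be averaged are the indicator in (a), $\ind\{\min_i|z_{\omega,i}(x)|\le1/s\}$, $Z^4$, and those in (c).
Each is bounded by $d^{O(1)}$, and is computed from $\omega$ and $(x,x',X,e,|x|)$ by $d^{O(1)}$ arithmetic operations and comparisons.
These classes therefore have pseudo-dimension $d^{O(1)}$ \citep{GJ}.
By uniform convergence \citep{AB}, some sample of size $d^{O(1)}$ approximates all the expectations within $d^{-11}$.
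For the last bound in (c), apply this at $|X|=\sqrt d$ and use homogeneity.
\end{proof}

\subsection{Fields}
Vector-valued functions on $\Omega$ form a finite-dimensional Euclidean space under $\ip uv=\Av\ip{u(\omega)}{v(\omega)}$.
Let $(\mathbf e_y)$ be orthonormal vectors indexed by cells.
For coarse cells define also
\[
\mathbf h_y=\mathbf e_y\oplus\nu\bigoplus_{l=0}^{2D}(y/\sqrt r)^{\otimes l},\qquad\text{so that}\quad\ip{\mathbf h_y}{\mathbf h_{y'}}=\ind\{y=y'\}+O(\nu^2).
\]
For a polynomial $p(t)=\sum_{l\le2D}p_lt^l$, set on the coarse design
\begin{gather*}
\phi(x)(\omega)=\beta_\omega(x)\,\mathbf e_{y_\omega(x)},\qquad\psi(x)(\omega)=\beta_\omega(x)\,\mathbf h_{y_\omega(x)},\\
\xi_p(X)(\omega)=0\oplus\bigoplus_{l=0}^{2D}p_l\,(z_\omega(X)/\sqrt r)^{\otimes l}.
\end{gather*}
Define $\phi_*$ like $\phi$, but on the fine design.
All four maps are smooth, and
\begin{equation}\label{eq:pair}
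\ip{\xi_p(X)(\omega)}{\mathbf h_{y_\omega(x)}}=\nu\,p(q_\omega(x,X)).
\end{equation}
Let $B_i$ ($i\le N$) and $G_j,H_j$ ($j\le J$) be independent standard Gaussian vectors in the corresponding spaces.
Put
\begin{gather*}
S_i(x)=\ip{B_i}{\phi_*(x)},\qquad f_j(x)=\ip{G_j}{\phi(x)},\qquad u_j(x)=\ip{H_j}{\psi(x)},\\
F_j=f_j+\ell^{-2}u_j,\qquad U_j(p;X)=\ip{H_j}{\xi_p(X)}.
\end{gather*}
Write $U(X)$ for the vector of all $U_j(t^l;X)$ with $j\le J$ and $l\le2D$.
Note that $U_j(1;X)$ is a standard Gaussian variable that does not depend on $X$.

Everywhere, $\Var S_i\le1$, $\Var f_j\le1$ and $\Var F_j\le1+2\ell^{-4}$.
On $\Sh$, Lemma~\ref{lem:design}(b) gives $\Var S_i\ge1-O(Q^{-2})$ and $\Var F_j\ge1-O(\ell^{-4})$.
Since $A\asymp\sqrt\ell$, changing the threshold by $O(1/\ell)$ or the variance by $O(\ell^{-4})$ changes the tail probability $\theta$ by at most a constant factor.

For a finite set $Y\subset\Sh$, let $P_Y$ be the orthogonal projection onto the functions whose value at each $\omega$ lies in the span of $\{\mathbf e_y:y\in y_\omega(Y)\}$.
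In the space of $H_j$ we use $\mathbf h_y$ in place of $\mathbf e_y$.
To \emph{reveal} one of the Gaussian vectors on $Y$ is to disclose its image under $P_Y$.
This determines the values and gradients on $Y$ of the corresponding field $S_i$, $f_j$ or $u_j$.
The Gram matrix of the $\mathbf h_y$ dominates the identity, so
\begin{equation}\label{eq:proj}
\|P_Yv\|^2\le\Av\sum_{y\in y_\omega(Y)}\ip{v(\omega)}{\mathbf h_y}^2 .
\end{equation}
The same holds with $\mathbf e_y$.

\begin{lemma}[Uniform bounds]\label{lem:unif}
There is an event $\cE$, of probability at least $1-e^{-cd}$, on which the following hold for all $x\in\Sh$, $X\in\Ba$, $e,i,j$, and all $Y\subset\Sh$ with $|Y|\le Q$.
\begin{enumerate}
\item[(E1)] $|S_i(x)|\lesssim\sqrt{d\ell}$, $|\partial_eS_i(x)|\lesssim Q^7\sqrt\ell$, and $|\partial_e^2S_i(x)|\lesssim Q^{14}\sqrt{\ell/d}$.
\item[(E2)] With $I(x)=\{j:F_j(x)\ge A\}$,
\[
\sum_{j\in I(x)}(\partial_eF_j(x))^2\le L^2,\qquad\sum_{j\in I(x)}(\partial_e^2F_j(x))^2\le L^4/d.
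\]
\item[(E3)] $|U(X)|^2\lesssim d/\theta$ and $|\partial_eU(X)|^2\lesssim1/\theta$.
\item[(E4)] If $\angle(x,Y)\ge\alpha_*:=\ell^2/Q^5$, then $|\ip{B_i}{P_Y\phi_*(x)}|\le1/d$.
If $\angle(x,Y)\ge\alpha:=\ell^2/r$, then $|\ip{G_j}{P_Y\phi(x)}|\le1/d$.
\item[(E5)] Write $p_{q,a}(t)=((t-q)/\tau)^a$.
Let $I$ be a set of at most $d$ walls.
For $j\in I$ let $Y_j\subset Y$ and $x_j\in Y$.
Let $v_j$ be either $\psi(x_j)$ or $\xi_p(X)$, where $p=p_{q(x_j,X),a}$ and $a\le2D$.
Then
\[
\sum_{j\in I}\ip{H_j}{P_{Y_j}v_j}^2\lesssim1+dQ\ell\,\max_{j\in I}\|P_{Y_j}v_j\|^2 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With probability $1-e^{-d}$, all coordinates of the Gaussian vectors in the natural orthonormal bases are at most $d$ in absolute value.
At each point our feature vectors have $d^{O(1)}$ nonzero coordinates.
By \eqref{eq:proj}, the projection of any of the Gaussian vectors by any $P_Y$ has norm $d^{O(1)}$.
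Hence, once the projections are fixed, all inner products and norms in the statement are $d^{O(1)}$-Lipschitz in $x,x_j,X,e$.
It suffices to work on nets of mesh $d^{-O(1)}$, which have $e^{O(d\ell)}$ elements for each of these variables.
A projection $P_Y$ depends only on the cells of the points of $Y$.
The $d^{O(1)}$ hyperplanes produce $e^{O(d\ell)}$ sign patterns, so there are $e^{O(dQ\ell)}$ possibilities for $Y$.

We take union bounds using $\PP(\chi^2_n>2n+3u)\le e^{-u}$ \citep{LM}.
Taking $u\asymp d\ell$ and using Lemma~\ref{lem:design}(b) gives (E1).
The same choice gives (E3), since Lemma~\ref{lem:design}(c) implies $\|\xi_{t^l}(X)\|^2\lesssim1$ and $\|\partial_e\xi_{t^l}(X)\|^2\lesssim1/d$.

At a net point, the number of $j$ with $F_j\ge A-1/\ell$ is binomial with mean $O(K)$.
Chernoff's bound then gives $|I(x)|\lesssim d\ell$ for all $x$.
There are $e^{O(d\ell^2)}$ sets of this size.
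So the sums in (E2) are $O(r^2\ell^{10})$ and $O(r^4\ell^{18}/d)$, which proves (E2).

In (E4), inequality \eqref{eq:proj} and Lemma~\ref{lem:design}(a) bound the variance by $Q(e^{-\ell^2}+d^{-10})\le d^{-9}$.
Take $u\asymp dQ\ell$.
In (E5), the choices of $I$, of the subsets $Y_j$ and of the $v_j$ contribute another factor $e^{O(dQ\ell)}$, so $u\asymp dQ\ell$ again suffices.
\end{proof}

\subsection{The potential}
Let $\zeta:\R^d\to[0,1]$ be a fixed smooth function of $|x|/\sqrt d$ that equals $1$ on $\Sh^\circ$ and is supported in the interior of $\Sh$.
Let $\chi_0:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$.
Define $\Phi$ by $\Phi(0)=0$ and
\[
\Phi'(t)=\frac t4\quad(0\le t\le\sqrt K),\qquad\Phi'(t)=\Big(\frac{\sqrt K}4-\frac{t-\sqrt K}{16L^2}\Big)_+\quad(t>\sqrt K).
\]
Then $0\le\Phi'(t)\le\min(t/4,\sqrt K)$ and $0\le\Phi\le KL^2$.
The instance is
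\begin{gather*}
\rho=\Big(\sum_j(F_j-A)_+^2\Big)^{1/2},\qquad W=\Phi(\rho),\qquad\chi=\zeta\prod_{i\le N}\chi_0(S_i/\lambda),\\
V_0(x)=\tfrac12|x|^2+\chi(x)W(x),\qquad g_i=-\lambda\zeta S_i.
\end{gather*}

\begin{proposition}[Convexity and smoothness]\label{prop:convex}
On $\cE$, conditions (1) and (2) of Theorem~\ref{thm:core} hold.
\end{proposition}

\begin{proof}
Off $\Sh$ we have $V_0=\frac12|x|^2$ and $g_i=0$.
On $\Sh$, (E1) gives
\[
|\partial_e^2g_i|\le Q^{-2},\qquad|\partial_e\chi|\le Q^{26}/\sqrt d,\qquad|\partial_e^2\chi|\le Q^{52}/d .
\]
The function $W$ has a locally Lipschitz gradient.
Where $\rho>0$, let $n=((F_j-A)_+/\rho)_j$, a unit vector, and let $v=(\ind\{F_j>A\}\partial_eF_j)_j$.
At almost every point of a line with direction $e$, either $\rho=0$ and $\partial_e^2W=0$, or
\[
\partial_e^2W=\Phi''(\rho)(n\cdot v)^2+\frac{\Phi'(\rho)}\rho\big(|v|^2-(n\cdot v)^2\big)+\Phi'(\rho)\sum_jn_j\,\partial_e^2F_j .
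\]
By (E2), the first two terms sum to a value in $[-\frac1{16},\frac14L^2]$, and the last is at most $L^2\sqrt{K/d}=o(1)$ in absolute value.
Also
\[
|\partial_e\chi\,\partial_eW|\le Q^{26}L\sqrt{K/d}=o(1),\qquad|W\partial_e^2\chi|\le Q^{52}L^2K/d=o(1).
\]
Thus $\frac34\le\partial_e^2V_0\le\frac\kappa2$ almost everywhere on every line.
\end{proof}

\subsection{The test statistic}
Let $\mathsf H(t)=\sum_{n=0}^D(-t^2/2)^n/n!$, and expand
\[
\mathsf H(t-t')=\sum_{a,b=0}^{2D}h_{ab}\,t^at'^b .
\]
For a linear functional $\Lambda$ on polynomials of degree at most $2D$, define
\begin{equation}\label{eq:B}
\cB(\Lambda)=(\Lambda\otimes\Lambda)\Big[\mathsf H\Big(\frac{t-t'}\tau\Big)\Big]=\sum_{a,b}h_{ab}\,\Lambda(p_{q,a})\,\Lambda(p_{q,b}).
\end{equation}
The second equality holds for \emph{every} $q\in\R$.
In the monomial basis, the coefficients of $\cB$ are $O(\tau^{-2D})$.

\begin{lemma}[Positivity]\label{lem:pos}
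For all real $x_0,\dots,x_{2D}$,
\[
\sum_{a,b}h_{ab}x_ax_b\ge c\sum_{a\le D}x_a^2-O(1)\sum_{a>D}x_a^2 .
\]
\end{lemma}

\begin{proof}
Let $Z\sim\cN(0,1)$.
For $a,b\le D$, the number $h_{ab}$ is a Taylor coefficient of $e^{-(t-t')^2/2}=\E e^{\mathrm iZ(t-t')}$, so $h_{ab}=\E[(\mathrm iZ)^a\overline{(\mathrm iZ)^b}]/(a!\,b!)$.
This block is the Gram matrix of linearly independent functions, so it is positive definite.
The cross terms are absorbed by Young's inequality.
\end{proof}

With $\gamma=\nu\sqrt m/\tau\le1$, define for each fixed $x$
\[
T_j(x)=\gamma\,U_j(t;x)+\cB(U_j(\cdot\,;x))-\E\,\cB(U_j(\cdot\,;x)),\qquad T=\sum_jT_j .
\]
On $\cE$, (E3) and Lemma~\ref{lem:design}(c) give, for $x\in\Ba$,
\begin{equation}\label{eq:lip}
|T(x)|\le d^2,\qquad|\nabla T(x)|\le O(\tau^{-2D}\sqrt d/\theta)\le d^{0.52}.
\end{equation}
The set that separates the target from the algorithm is
\[
\cA=\{x\in\Sh^\circ:\ T(x)\le-\kappa^{\delta/3}M,\ \|U(x)\|_\infty\le\ell\}.
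\]

\section{The target passes the test}\label{app:target}

Write $\pi=\pi_V$, which is well defined for every realization of the fields.

\begin{proposition}[Behavior of the target]\label{prop:target}
With probability at least $d^{-0.05}$ over the instance, $\cE$ holds and $\pi(\cA)=1-o(1)$.
\end{proposition}

Let $\pi^{(j)}$ be the target with wall $j$ omitted from $\rho$, and let $\pi^{(0)}$ be the target with all walls omitted.
Let $\cG=\{x\in\Sh^\circ:S_i(x)\ge\lambda/2\text{ for all }i\}$.
On this set $\chi=1$.
Call a pair $(x,x')$ \emph{typical} if $x,x'\in\cG$ and $|x\cdot x'|\le0.1|x||x'|$.

\begin{lemma}[Typical points]\label{lem:typ}
For $\pi'=\pi$ or $\pi'=\pi^{(j)}$, we have $\E\,(\pi'\otimes\pi')(\text{not typical})\lesssim d^{-8}$.
Also $\E\,\pi(\rho>\sqrt K)\lesssim1/K$.
\end{lemma}

\begin{proof}
The measure $\pi^{(0)}$ has density $Z_0^{-1}\exp(\lambda\zeta\sum_iS_i)$ with respect to the standard Gaussian measure $\cN$.
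Put $v(x)=\Var S_1(x)$ and
\[
R=\int_{\Sh^\circ}\exp\Big(\lambda\sum_iS_i-\tfrac12N\lambda^2v\Big)\,d\cN .
\]
Then $\E R\ge1-e^{-cd}$.
If $x,x'\in\Sh^\circ$ and $|x\cdot x'|\le0.1|x||x'|$, Lemma~\ref{lem:design}(a) bounds the covariance of $S_i(x)$ and $S_i(x')$ by $2d^{-10}$.
Pairs with a larger overlap have $\cN\otimes\cN$-measure at most $e^{-cd}$.
So
\[
\E R^2\le e^{2N\lambda^2d^{-10}}+e^{N\lambda^2-cd}\le1+O(d^{-8}).
\]
By Chebyshev's inequality, $R\ge\frac12$ outside probability $O(d^{-8})$.
In that case $Z_0\ge\exp(\frac12N\lambda^2-o(\lambda^2))$, because $N(1-v)=O(1/Q)$ on $\Sh^\circ$.

For $x\in\Sh^\circ$, tilting by $e^{\lambda S_i(x)}$ gives $S_i(x)$ the law $\cN(\lambda v(x),v(x))$.
Therefore
\[
\E\int_{\cG^c}e^{\lambda\zeta\sum_iS_i}\,d\cN\le e^{N\lambda^2/2}\big(e^{-cd}+Ne^{-\lambda^2/10}\big).
\]
Likewise, the expected unnormalized mass of pairs with $|x\cdot x'|>0.1|x||x'|$ is at most $e^{2N\lambda^2-cd}$.
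Finally, $\pi'\le e^{KL^2}\pi^{(0)}$ and $KL^2=o(\lambda^2)$.
These bounds prove the first claim.

On $\cG$, the density of $\pi$ relative to $\pi^{(0)}$ is a nonincreasing function of $\rho$.
Hence $\pi(\rho>\sqrt K\mid\cG)\le\pi^{(0)}(\rho>\sqrt K\mid\cG)$.
The measure $\pi^{(0)}(\cdot\mid\cG)$ is independent of the walls.
At a fixed point, $\rho^2$ has mean $O(K/A^2)$ and variance $O(K)$.
Chebyshev's inequality proves the second claim.
\end{proof}

Regard $V(x)$ as a function of the numbers $F_j(x)$, and let $\sigma_j(x)$ and $\sigma_j'(x)$ be its first and second partial derivatives in $F_j(x)$.
They vanish off $\Sh$, and
\begin{equation}\label{eq:sigma}
0\le\sigma_j\le\tfrac14(F_j-A)_+,\qquad\sum_j\sigma_j^2\le K,\qquad|\sigma_j'|\le\ind\{F_j>A\}.
\end{equation}
On $\cG\cap\{\rho\le\sqrt K\}$ we have $\sigma_j=\frac14(F_j-A)_+$.

\begin{lemma}[One wall]\label{lem:cavity}
Let $h(x)$ depend on the instance only through $(G_j,H_j)$.
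Then
\begin{equation}\label{eq:cav}
\E\,\pi(|h|)\lesssim\sup_x(\E\,h(x)^2)^{1/2}.
\end{equation}
Moreover,
\[
\E\,\pi(F_j>A)\lesssim\theta,\qquad\E\,\pi(\sigma_j)\gtrsim\theta/\ell,\qquad\E[\pi(\sigma_j)^2]\lesssim\ell^2\theta^{3/2}.
\]
\end{lemma}

\begin{proof}
The measure $\pi^{(j)}$ is independent of $(G_j,H_j)$.
Since $0\le\Phi'(t)\le t/4$, we have $d\pi=Z_j^{-1}e^{-\Delta_j}\,d\pi^{(j)}$, where $0\le\Delta_j\le\frac18(F_j-A)_+^2$ and $Z_j\le1$.
Jensen's inequality gives $\E Z_j^{-2}\le\sup_x\E e^{F_j(x)^2/4}\lesssim1$.
Now \eqref{eq:cav} follows from Cauchy--Schwarz.

Because $\Delta_j$ vanishes on $\{F_j\le A\}$, we have $\pi(F_j>A)\le\pi^{(j)}(F_j>A)$.
The right side has mean $O(\theta)$.
At a typical pair, the covariance of $F_j(x)$ and $F_j(x')$ is $o(1)$, so both exceed $A$ with probability at most $e^{-(1-o(1))A^2}\le\theta^{3/2}$.
By Lemma~\ref{lem:typ}, $\E[\pi(F_j>A)^2]\lesssim\theta^{3/2}$.
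We also have
\[
\sigma_j\le\ell\,\ind\{F_j>A\}+F_j\ind\{F_j>\ell\}.
\]
By \eqref{eq:cav}, the second term contributes at most $e^{-c\ell^2}$ to $\E[\pi(\sigma_j)^2]$.
This proves the last bound.

On the set $\{A+1/\ell\le F_j\le A+1\}$ we have $d\pi\ge e^{-1/8}d\pi^{(j)}$, so its expected $\pi$-measure is at least $c\theta$.
By Lemma~\ref{lem:typ}, intersecting it with $\cG\cap\{\rho\le\sqrt K\}$ loses only $O(1/K)=o(\theta)$.
On the intersection $\sigma_j\ge1/(4\ell)$, which proves the lower bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:target}]
For $x'\in\Sh$ and $x\in\Ba$, consider the functional
\[
\Gamma_{x',x}(p)=\ip{\psi(x')}{\xi_p(x)}=\nu\Av\big[\beta_\omega(x')\,p(q_\omega(x',x))\big].
\]
By Lemma~\ref{lem:design}, $\Gamma_{x',x}(t)=\nu(q(x',x)+o(1))$ and $|\Gamma_{x',x}(t^l)|\lesssim\nu$.
Taking $q=q(x',x)$ in \eqref{eq:B} and using $r\tau^2\ge1$ also gives
\begin{equation}\label{eq:same}
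|\cB(\Gamma_{x',x})|\lesssim\nu^2 .
\end{equation}
The derivative of the log-density $\log\pi(x)$ with respect to $H_j$, in the direction $\xi_p(x)$, equals
\begin{equation}\label{eq:score}
-\ell^{-2}\Big(\sigma_j(x)\Gamma_{x,x}(p)-\int\sigma_j(x')\Gamma_{x',x}(p)\,\pi(dx')\Big).
\end{equation}
This is bounded and Lipschitz in $H_j$, so we may integrate by parts twice in $H_j$.

\emph{The linear term.}
One integration by parts gives
\[
\E\,\pi\big(U_j(t;\cdot)\ind_\Ba\big)=-\ell^{-2}\,\E\iint\sigma_j(x')\big[\Gamma_{x',x'}(t)-\ind_\Ba(x)\Gamma_{x',x}(t)\big]\,\pi(dx)\,\pi(dx').
\]
The bracket is $O(\nu)$, and it is at least $\nu/2$ at typical pairs.
By Lemmas~\ref{lem:typ} and~\ref{lem:cavity}, and since $\sigma_j\le\sqrt K$, the right side is at most $-c\nu\theta/\ell^3$.
After multiplying by $\gamma$ and summing over $j$, the linear terms contribute at most
\[
-c\,\gamma\nu K/\ell^3=-cM/(m^{3/2}\tau\ell^3)\le-c\,\kappa^{\delta/2}M/\ell^3 .
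\]

\emph{The quadratic term.}
For fixed vectors $v,v'$,
\[
\E\big[(\ip{H_j}v\ip{H_j}{v'}-\ip v{v'})\,\pi(x)\big]=\E\,\partial_v\partial_{v'}\pi(x).
\]
Differentiate using \eqref{eq:score} and contract with the coefficients of $\cB$.
This expresses the mean of the quadratic part of $T_j\ind_\Ba$ as $\ell^{-4}$ times a sum of $O(1)$ expectations over independent draws from $\pi$, one of which is $x$.
There are two kinds of terms.
\begin{itemize}
\item Both derivatives fall on the same draw $x'$, possibly $x$ itself.
The integrand is then $\cB(\Gamma_{x',x})$ times $\pm\sigma_j(x')^2$ or $\pm\sigma_j'(x')$.
By \eqref{eq:sigma}, \eqref{eq:same} and Lemma~\ref{lem:cavity}, the sum over $j$ is $O(\nu^2K)$.
\item The derivatives fall on different draws $x',x''$.
The integrand is then $O(\tau^{-2D}\nu^2)\,\sigma_j(x')\sigma_j(x'')$.
The sum over $j$ is $O(\tau^{-2D}\nu^2J\ell^2\theta^{3/2})$, which is $O(\nu^2K)$ by \eqref{eq:par}.
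\end{itemize}
Since $\nu^2K\le M$, the random variable $\Theta=-\pi(T\ind_\Ba)$ satisfies $\E\Theta\ge4\kappa^{\delta/3}M$.

\emph{From the mean to a set of instances.}
By \eqref{eq:cav},
\[
\E\Theta^2\le J\sum_j\E\,\pi(T_j^2\ind_\Ba)\lesssim J^2\tau^{-4D}\lesssim M^2/\theta^4 .
\]
The Paley--Zygmund inequality gives $\Theta\ge2\kappa^{\delta/3}M$ with probability at least $c\theta^4\ge cd^{-0.04}$.
Next use Lemma~\ref{lem:typ}, inequality \eqref{eq:cav} with $h=\ind_\Ba\ind\{|U_j(t^l;\cdot)|>\ell\}$, and Markov's inequality.
They show that, outside probability $O(d^{-4})$, the event $\cE$ holds and
\[
\pi\{x\in\Sh^\circ:\|U(x)\|_\infty\le\ell\}\ge1-d^{-4}.
\]
Take an instance with all these properties, and compose $T$ with the projection onto $\Ba$.
By \eqref{eq:lip}, this function is $d^{0.52}$-Lipschitz and has $\pi$-mean $-\Theta+O(d^{-2})$.
By Proposition~\ref{prop:convex}, $\pi$ is $\frac12$-strongly log-concave, so its Poincar\'e constant is at most $2$.
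The function therefore has variance at most $2d^{1.04}=o(M^2)$, and $\pi(\cA)=1-o(1)$.
\end{proof}

\section{Every algorithm fails the test}\label{app:alg}

\begin{proposition}[Behavior of the algorithm]\label{prop:alg}
Let $X$ be the output of an algorithm as in Theorem~\ref{thm:core}.
Over the instance and the algorithm's randomness,
\[
\PP\big(\cE\text{ holds and }\dist(X,\cA)\le d^{1/3}\big)\le d^{-0.1}.
\]
\end{proposition}

We fix the algorithm's random seed.
We then replace the oracle by a simulator whose disclosures are easy to condition on.

\subsection{The simulator}
Queries outside $\Sh$ have known answers.
A query $(x,i)$ with $x\in\Sh$ is handled as follows.
\begin{enumerate}
\item If $i\ge1$, reveal $B_i$ at $x$, which gives the answer for $g_i$.
Call the query \emph{live} if each of $B_1,\dots,B_N$ has now been revealed at some point within angle $\alpha_*$ of $x$.
If it is not live, answer as though $\chi=0$ near $x$, and skip the remaining steps.
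Otherwise reveal all of $B_1,\dots,B_N$ at $x$.
\item If an earlier live query lies within angle $2\alpha_*$ of $x$, assign to $x$ the anchor of the first such query.
Otherwise $x$ is a new \emph{anchor}.
Join two anchors when their angle is at most $2\alpha$.
A \emph{cluster} consists of the live queries whose anchors lie in one connected component.
\item A wall is \emph{open} on a cluster if it has been hit at one of the cluster's anchors, and \emph{closed} there otherwise.
If $x$ is a new anchor, then for each unexposed wall $j$ that is closed at $x$, disclose whether $f_j(x)>A-4/\ell$.
If so, $j$ is \emph{hit} at $x$.
Then, for every $j$, reveal $G_j$ and $H_j$ on the set $Y_j$ of all live queries so far at which $j$ is open.
\item \emph{Expose} wall $j$, by disclosing $G_j$ and $H_j$ entirely, if it has been hit twice, or if it is closed at $x$ and $|\ip{H_j}{P_{Y_j}\psi(x)}|>1$.
\item Answer the query, keeping in $\rho$ only the walls that are exposed or open at $x$.
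\end{enumerate}

\emph{Geometry.}
There are at most $m$ anchors.
Indeed, a new anchor has no earlier live query within $2\alpha_*$.
So for each $i\ge1$ it lies within $\alpha_*$ of a query with index $i$.
Distinct anchors are more than $2\alpha_*$ apart, so they use disjoint sets of $N$ such queries.

A live query $x$ lies within angle $2Q\alpha_*\le Q^{-3}$ of its anchor $o$.
On the coarse design, Lemma~\ref{lem:design}(a) therefore gives
\begin{equation}\label{eq:near}
\Av\ind\{y_\omega(x)\ne y_\omega(o)\}\le Q^{-2}.
\end{equation}
In particular, the live queries occupy at most $m+1$ coarse cells on average over $\omega$.
Different clusters are at angle at least $\alpha$ from each other.
Each cluster has angular diameter $O(m\alpha)$, which is $O(r^{-1/2})$ by \eqref{eq:par}.

\emph{Conditioning.}
The \emph{transcript} is the list of all disclosures.
Each disclosure is a function of just one of the vectors $B_i,G_j,H_j$, and that function is chosen from earlier disclosures.
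By induction, the vectors remain independent given the transcript.
The $B_i$ and $H_j$ undergo only linear measurements, so their undisclosed components remain standard Gaussian.
For an unexposed wall, $G_j$ has the analogous Gaussian law, further conditioned on the negative outcomes at the anchors where $j$ is closed.

The quantities in (E4) and (E5) that involve revealed projections are functions of the transcript.
Call the transcript \emph{regular} if they obey the stated bounds.
On $\cE$ it is always regular.
All conditional estimates below are made at regular transcripts, and we never condition on $\cE$ itself.

At a regular transcript, (E4) shows that the negative outcomes for wall $j$ have Gaussian conditional probability at least $1-O(m\theta)\ge\frac12$.
Ignoring them therefore costs at most a factor of $2$ in any upper bound on a probability.

\begin{lemma}[Accuracy of the simulator]\label{lem:sim}
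On $\cE$, outside an event of probability $e^{-c\ell^2}$:
\begin{enumerate}
\item[(a)] all answers of the simulator are correct;
\item[(b)] $O(mK)$ walls are hit;
\item[(c)] $O(Q^{61}\ell\nu^2M)$ walls are exposed.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose $x$ is not live.
By (E4), some $S_i(x)$ is conditionally Gaussian with mean at most $1/d$ and variance at most $1$.
It is below $\lambda/4$ except with probability $e^{-c\lambda^2}$, and then $\chi$ vanishes near $x$.

Suppose $x$ is live with anchor $o$, and wall $j$ is omitted in step 5.
Then $j$ was tested at $o$, and $f_j(o)\le A-4/\ell$.
By \eqref{eq:near} and Lemma~\ref{lem:design}(b), $\|\phi(x)-\phi(o)\|^2\lesssim\ell^{-4}$.
Together with (E4), this gives $f_j(x)-f_j(o)\le2/\ell$ except with probability $e^{-c\ell^2}$.
By step 4, $u_j(x)$ has conditional mean at most $1$, and its variance is at most $2$.
So $u_j(x)\le\ell$ except with probability $e^{-c\ell^2}$.
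Hence $F_j(x)<A$, and wall $j$ does not affect the true answer.
Take a union bound over walls and queries.

(b) By (E4), at each new anchor the tested walls are hit independently, each with conditional probability $O(\theta)$.
By Chernoff's bound, $O(mK)$ walls are hit, and $O(m^2\theta K)$ are hit twice.

(c) If $j$ is closed at $x$, then $\angle(x,Y_j)\ge\alpha$.
By Lemma~\ref{lem:design}(a), the cell of $x$ belongs to $y_\omega(Y_j)$ for at most a fraction $d^{-9}$ of the $\omega$.
Distinct cells have $\ip{\mathbf h_y}{\mathbf h_{y'}}=O(\nu^2)$.
So \eqref{eq:proj} gives $\|P_{Y_j}\psi(x)\|^2\lesssim m\nu^4$.
A wall exposed by the second rule of step 4 has already been hit, so there are at most $d$ such walls.
Each contributes more than $1$ to the sum in (E5), with $Y_j$ and $x_j$ taken at its time of exposure.
Their number is therefore $O(dQ\ell m\nu^4)$.
Both this number and $m^2\theta K$ are $O(Q^{61}\ell\nu^2M)$.
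\end{proof}

\subsection{The value of the test at the output}

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
By Lemma~\ref{lem:sim}, we may run the algorithm against the simulator and assume the counts in (b) and (c).
The output $X$ is a function of the final transcript $\mathcal T$.
We may assume $X\in\Ba$, since otherwise $\dist(X,\cA)>d^{1/3}$.
We treat three kinds of walls separately.

\emph{Walls that were never hit.}
Nothing about $H_j$ has been disclosed, so $\E[T_j(X)\mid\mathcal T]=0$.

\emph{Walls that were hit but not exposed.}
Let $I$ be the set of these walls.
Each $j\in I$ was hit at a single anchor $o_j$, and $Y_j$ is the cluster of $o_j$.
Put
\[
q_j=q(o_j,X),\qquad v_{j,a}=P_{Y_j}\xi_{p_{q_j,a}}(X),\qquad\Lambda_{j,a}=\ip{H_j}{v_{j,a}}.
\]
Thus $\Lambda_{j,a}$ is the conditional mean of $U_j(p_{q_j,a};X)$.
For $x\in Y_j$, the diameter bound gives $|q(x,X)-q_j|\lesssim r^{-1/2}$.
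By Lemma~\ref{lem:design}(c),
\[
\Av\,p_{q_j,a}(q_\omega(x,X))^4\lesssim(r\tau^2)^{-2a}.
\]
Now apply \eqref{eq:proj} and \eqref{eq:pair}.
The cell of each anchor contributes $O(\nu^2(r\tau^2)^{-a})$.
Any other query contributes only when its cell differs from that of its anchor.
By \eqref{eq:near} and Cauchy--Schwarz, its contribution is $O(Q^{-1}\nu^2(r\tau^2)^{-a})$.
Hence
\begin{equation}\label{eq:local}
\|v_{j,a}\|^2\lesssim m\nu^2(r\tau^2)^{-a}.
\end{equation}
Combining this with (E5) and \eqref{eq:par} gives
\begin{equation}\label{eq:budget}
\sum_{j\in I}\Lambda_{j,a}^2\lesssim d\quad(0\le a\le2D),\qquad\sum_{j\in I}\Lambda_{j,a}^2\lesssim M\quad(D<a\le2D).
\end{equation}
Use \eqref{eq:B} with $q=q_j$, and the identity $t=q_j+\tau p_{q_j,1}(t)$.
We obtain
\[
\E[T_j(X)\mid\mathcal T]=\gamma q_j\Lambda_{j,0}+\gamma\tau\Lambda_{j,1}+\sum_{a,b}h_{ab}\Lambda_{j,a}\Lambda_{j,b}-\sum_{a,b}h_{ab}\ip{v_{j,a}}{v_{j,b}}.
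\]
The last sum is $O(m\nu^2)$ by \eqref{eq:local}.
Apply Lemma~\ref{lem:pos} to the other sum, and note that
\[
\gamma\tau\Lambda_{j,1}+c\Lambda_{j,1}^2\ge-O(\gamma^2\tau^2)=-O(m\nu^2).
\]
Since $|I|\lesssim mK$, summing over $j$ and using \eqref{eq:budget} yields
\begin{equation}\label{eq:mean}
\sum_{j\in I}\E[T_j(X)\mid\mathcal T]\ge\gamma\sum_{j\in I}q_j\Lambda_{j,0}-O(M).
\end{equation}

To control the remaining sum, let $\Xi_n$ be the sum of $U_j(1;\cdot)$ over the walls whose first hit occurred at the $n$th anchor.
These variables do not depend on $X$.
When those walls were selected, nothing about their $H_j$ had been disclosed.
Hence $\E\,\Xi_n^2\le J$.
By the inequalities of Jensen and Chebyshev, $|\E[\Xi_n\mid\mathcal T]|\le d^{0.6}$ for all $n\le m$, outside probability $mJd^{-1.2}\le d^{-0.15}$.
The number $q_j$ depends only on the anchor $o_j$ and on $X$, and $|q_j|\le2$.
Therefore
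\begin{equation}\label{eq:mass}
\Big|\sum_{j\in I}q_j\Lambda_{j,0}\Big|\le2md^{0.6}+2\sum_{j\text{ exposed}}|U_j(1;\cdot)|.
\end{equation}

Given $\mathcal T$, the variables $T_j(X)$ of the unexposed walls are independent quadratic polynomials in Gaussians.
By \eqref{eq:budget} and \eqref{eq:par}, their total variance is $O(\tau^{-8D}(J+d))\le d^{1.03}$.
So, outside probability $d^{-0.9}$, their sum is within $M$ of its conditional mean.

\emph{Exposed walls.}
Suppose that $\dist(X,\cA)\le d^{1/3}$.
By the definition of $\cA$, every $|U_j(1;\cdot)|$ is at most $\ell$.
Thus the right side of \eqref{eq:mass} is $O(M)$, by Lemma~\ref{lem:sim}(c).
By (E3), $U(X)$ is within Euclidean distance $O(d^{1/3}/\sqrt\theta)$ of a vector whose entries are at most $\ell$ in absolute value.
Lemma~\ref{lem:sim}(c) and \eqref{eq:par} then give
\[
\sum_{j\text{ exposed}}|T_j(X)|\lesssim\tau^{-2D}\big(Q^{61}\ell^3\nu^2M+d^{2/3}/\theta\big)\lesssim M .
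\]

Together with \eqref{eq:mean}, these bounds show that $T(X)\ge-O(M)$.
But \eqref{eq:lip} and $\dist(X,\cA)\le d^{1/3}$ imply $T(X)\le-\kappa^{\delta/3}M+d^{0.86}$.
This is a contradiction for large $\kappa$.
The exceptional events have total probability less than $d^{-0.1}$.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Condition on the event of Proposition~\ref{prop:target}, which has probability at least $d^{-0.05}$.
By Proposition~\ref{prop:alg}, the conditional probability that $\dist(X,\cA)\le d^{1/3}$ is at most $d^{-0.05}$.
So there is one instance in $\cE$ for which
\[
\pi(\cA)=1-o(1)\qquad\text{and}\qquad\PP\big(\dist(X,\cA)\le d^{1/3}\big)=o(1),
\]
where the probability is now over the algorithm's randomness alone.
This instance is admissible by Proposition~\ref{prop:convex}.
The set $\cA$ shows that the total variation error is $1-o(1)$.
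The $1$-Lipschitz function $\min\{\dist(\cdot,\cA),d^{1/3}\}$ shows that the Wasserstein error is at least $(1-o(1))d^{1/3}$.
\end{proof}

\end{document}
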